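\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand*{\R}{\mathbf{R}}
\newcommand*{\Ln}{\mathbf{L}_n}
\newcommand*{\MCG}{\textup{MCG}}
\newcommand*{\PSL}{\textup{PSL}}
\newcommand*{\WP}{\textup{WP}}
\newcommand*{\dd}{\,\textup{d}}
\newcommand*{\one}{\mathbf{1}}

\theoremstyle{plain}
    \newtheorem{Theo}{Theorem}[section]
    \newtheorem{Cor}[Theo]{Corollary}
    \newtheorem{Lem}[Theo]{Lemma}
    \newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
    \newtheorem{Def}[Theo]{Definition}
\theoremstyle{remark}
    \newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\title[Integrals of geometric random variables via polytopes]{Integrals of geometric random variables on moduli space via polytopes and log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

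\begin{document}

\begin{abstract}
    Le Guilloux proved that the Weil-Petersson average of the length spectrum of a mapping class group orbit of closed geodesics has a density which is a polynomial, up to an error that is exponentially small in an integrated sense. We give a short proof of this theorem, and obtain a pointwise bound on the error. After smoothing, the expected counting function is exactly an average of integrals over polytopes, from which its asymptotics can be read off. Log-concavity then allows us to differentiate these asymptotics until we reach the density.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix an oriented surface $S_{g,n}$ of genus $g$ with $n$ labelled boundary components, where $3g-3+n>0$, and a vector $\Ln\in\R_{\geq0}^n$ of boundary lengths, the value $0$ standing for a cusp. We write $\mathcal{M}_{g,n}(\Ln)$ for the corresponding moduli space of hyperbolic surfaces, $V_{g,n}(\Ln)$ for its Weil-Petersson volume, and $\mathbb{E}$ for the expectation under the normalized Weil-Petersson measure.

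A closed loop $\gamma$ is \emph{essential} if it cannot be homotoped to a point, into a boundary component or into a cusp. It need not be simple or primitive. Let $\mathcal{O}_\gamma$ be the orbit of its free homotopy class under the mapping class group. A function $F$ on $\R$ gives a random variable on $\mathcal{M}_{g,n}(\Ln)$:
\[
    F^\gamma(X)=\sum_{[\gamma']\in\mathcal{O}_\gamma}F(\ell_{\gamma'}(X)),
\]
where $\ell_{\gamma'}(X)$ is the length of the geodesic homotopic to $\gamma'$. By a \emph{test function} we mean a Borel function which is either non-negative, or complex-valued, bounded and compactly supported.

The purpose of this article is to give a short proof of the following statement.

\begin{Theo}\label{Theo:Main}
    Let $\gamma$ be an essential loop on $S_{g,n}$. There is a non-negative function $V_{\mathcal{O}_\gamma}(\,\cdot\,,\Ln)\in L^1_{loc}(\R_{\geq0})$, which depends on $\gamma$ only through its orbit, such that every test function $F$ satisfies:
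    \begin{equation}\label{Eq:Density}
        \mathbb{E}[F^\gamma]=\frac{1}{V_{g,n}(\Ln)}\int_0^\infty F(\ell)V_{\mathcal{O}_\gamma}(\ell,\Ln)\dd\ell.
    \end{equation}
    For some polynomial $P_\gamma^{\Ln}$ of degree exactly $6g-7+2n$ and some $\lambda_\gamma\in(0,1)$, we have:
    \begin{equation}\label{Eq:Pointwise}
        V_{\mathcal{O}_\gamma}(\ell,\Ln)=P_\gamma^{\Ln}(\ell)+O(e^{-\lambda_\gamma\ell})\qquad(\ell\to\infty).
    \end{equation}
    In particular there is $c_0>0$ such that for all $a\geq1$:
    \begin{equation}\label{Eq:Weak}
        \int_0^ae^\ell\big|V_{\mathcal{O}_\gamma}(\ell,\Ln)-P_\gamma^{\Ln}(\ell)\big|\dd\ell\leq c_0e^{(1-\lambda_\gamma)a}.
    \end{equation}
\end{Theo}

Assertions \eqref{Eq:Density} and \eqref{Eq:Weak} are the main theorem of Le Guilloux \cite[Theorem 1.1]{LeG26}, where an additional factor $(1+a)^c$ is allowed in \eqref{Eq:Weak}. The stronger estimate \eqref{Eq:Pointwise} comes out of our proof at no extra cost. We also recover \cite[Corollary 1.2]{LeG26}.

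\begin{Cor}\label{Cor:Count}
    Let $N_\gamma(a)$ count the classes in $\mathcal{O}_\gamma$ of length at most $a$. There is a polynomial $Q_\gamma^{\Ln}$ of degree $6g-6+2n$ such that $\mathbb{E}[N_\gamma(a)]=Q_\gamma^{\Ln}(a)+O(e^{-\lambda_\gamma a})$ as $a\to\infty$.
\end{Cor}

\begin{Rem}
    If $\gamma$ is not essential, or if $(g,n)=(0,3)$, then $\ell_\gamma$ is constant and no density exists. These cases are therefore implicitly excluded in \cite{LeG26} as well. All constants below may depend on $g,n,\Ln$ and $\gamma$. We make no attempt to obtain a good value of $\lambda_\gamma$.
\end{Rem}

\subsection{The Weil-Petersson measure and Fenchel-Nielsen coordinates}\label{Subsec:WP}

The moduli space is the quotient of the Teichm\"uller space $\mathcal{T}=\mathcal{T}_{g,n}(\Ln)$ by the group $\MCG$ of isotopy classes of homeomorphisms which preserve the orientation and each boundary component. A pants decomposition provides length and twist coordinates $(\ell_\alpha,\tau_\alpha)_\alpha\colon\mathcal{T}\to(\R_{>0}\times\R)^{3g-3+n}$, in which the Dehn twist along $\alpha$ shifts $\tau_\alpha$ by $\ell_\alpha$. We refer to \cite{Bus92} for this background. Like \cite{LeG26}, we use two results on the Weil-Petersson measure $\mu_\WP$.

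\begin{Theo}[\cite{Wol85}]\label{Theo:Wolpert}
    For every pants decomposition, $\dd\mu_\WP=\prod_\alpha\dd\ell_\alpha\dd\tau_\alpha$.
\end{Theo}

\begin{Theo}[{\cite[Theorem 1.1]{Mir07}}]\label{Theo:Mirz}
    The volume $V_{g,n}(\Ln)$ is a linear combination, with strictly positive coefficients, of all the monomials $L_1^{2i_1}\cdots L_n^{2i_n}$ of degree at most $6g-6+2n$.
\end{Theo}

Recall also that the cyclic order of the fixed points at infinity of the elements of $\pi_1(S_{g,n})$ is the same for all metrics in $\mathcal{T}$. A geodesic of the universal cover which joins two such points can thus be followed as the metric varies. Whether such geodesics cross, share an endpoint or separate one another does not depend on the metric.

\subsection{Links with earlier work}

For a simple curve the density is a polynomial, by Mirzakhani's integration formula \cite{Mir07}. For a general loop, Mirzakhani \cite{Mir16} found the leading term of $\mathbb{E}[N_\gamma(a)]$ by approximating $\ell_\gamma$ with a piecewise linear function. Densities attached to non-simple loops were introduced by Anantharaman and Monk \cite{AM23,AM25}, who studied them in large genus.

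To our knowledge, the only earlier proof of \eqref{Eq:Weak} is that of \cite{LeG26}. It unfolds the expectation, expresses $\cosh(\ell_\gamma/2)$ through square roots of positive sums of exponentials, and studies the image of a polynomial measure under such a function. The second step rests on resolutions of self-intersections and on a double induction with trace identities. The third requires $C^1$ estimates on the cones of a suitable decomposition, followed by an induction over their faces using the pseudo-convolutions of \cite{AM25}. We keep this three-step plan, and we owe to \cite{LeG26} the insight that positivity of the coefficients is the property to aim for. We use none of the results of that article.

\subsection{Ideal triangles, polytopes and log-concavity}

In Section \ref{Sec:Int} we unfold the expectation as in \cite{Mir07,LeG26}. No study of the stabilizer of $\gamma$ is needed, because the finiteness of the relevant index will follow from the finiteness of an integral.

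In Section \ref{Sec:Length} we cut pairs of pants into ideal triangles. The holonomy of $\gamma$ becomes a product of triangular matrices with non-negative entries, and positivity is immediate. The ideas of this section are known. The triangles and their shears come from Thurston \cite{Thu80} and Bonahon \cite{Bon96}. Our twist parameters are those in which Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS13} proved that length functions are convex. Positivity of traces in shear coordinates is classical on punctured surfaces \cite{FG06}, and Gupta \cite{Gup26} recently used a limiting form of it to prove convexity on closed surfaces. We need a finite formula, which we derive in full.

The main simplification is in Section \ref{Sec:Vol}. We write a smooth cut-off of the region $\{\sum_ie^{T_i}\leq e^a\}$, where the $T_i$ are affine, as an exact superposition of the polytopes $\{T_i+\xi_i\leq a\text{ for all }i\}$. The volume of each polytope is a polynomial in $a$ for large $a$, and large shifts $\xi$ have exponentially small weight. This gives the asymptotics of a smoothed volume. We remove the smoothing by differentiating, which is legitimate by Pr\'ekopa's theorem on log-concave functions \cite{Pre73}. No derivative of $\ell_\gamma$ is ever estimated.

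The smoothing we use is the classical one by Riesz means. Trading a sum of exponentials for a maximum of randomly shifted exponents is familiar in probability as the Gumbel-max trick. Asymptotics of a similar shape were obtained for positive Laurent polynomials in \cite{AGIS20}, by approximating region by region with volumes of polytopes.

\section{An integration formula}\label{Sec:Int}

\subsection{The filled subsurface}

Represent $\gamma$ by a geodesic for some reference metric. Let $S(\gamma)$ be the union of a regular neighborhood of this geodesic and of the complementary components which are discs. Let $\Gamma=(\beta_1,\ldots,\beta_N)$ consist of one curve from each unoriented homotopy class of essential components of $\partial S(\gamma)$, and cut $S_{g,n}$ along $\Gamma$. There are two cases.
\begin{itemize}
    \item If $\gamma$ is a power of a simple curve, then $S(\gamma)$ is an annulus and $N=1$. We set $k=0$ and call $S'$ the whole cut surface.
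    \item Otherwise we identify $S(\gamma)$ with a component of the cut surface, and call $S'$ the union of the other components. We choose curves $\alpha_1,\ldots,\alpha_k$ which decompose $S(\gamma)$ into pairs of pants.
\end{itemize}
Let $x_j$ and $\tau_j$ be the length and twist of $\alpha_j$, and let $y_i$ be the length of $\beta_i$. In both cases $\ell_\gamma$ is a function of:
\[
    z=(x,\tau,y)\in\Omega=\R_{>0}^k\times\R^k\times\R_{>0}^N.
\]
We have $2k+N\geq1$, since $(g,n)\neq(0,3)$.

The next lemma is a form of the standard argument for the properness of filling length functions, see \cite{Ker83}.

\begin{Lem}\label{Lem:Fill}
    For every loop $\beta$ in $S(\gamma)$ there is a constant $C$ such that $\ell_\beta\leq C\ell_\gamma$ on $\mathcal{T}$.
\end{Lem}

\begin{proof}
    Homotope $\beta$ to a concatenation of arcs of $\gamma$, lift it, and let $B$ be the associated deck transformation. We get lifts $c_0,c_1,\ldots,c_r=Bc_0$ of the geodesic $\gamma$, each crossing the next. If $r=0$, then $\beta$ and $\gamma$ are powers of a common loop and we are done. Otherwise put $c_{r+1}=Bc_1$, and let $\gamma_i$ be the conjugate of $\gamma$ with axis $c_i$. As $q\to\infty$, the geodesics $\gamma_i^{\pm q}c_{i-1}$ shrink to the two endpoints of $c_i$. So we can fix $q$ such that $c_{i+1}$ separates them, for all $1\leq i\leq r$.

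    These crossings and separations persist for every metric in $\mathcal{T}$. Writing $p_i=c_{i-1}\cap c_i$, the point $p_{i+1}$ therefore lies between $\gamma_i^{-q}p_i$ and $\gamma_i^qp_i$ on $c_i$, so that $d(p_i,p_{i+1})\leq q\ell_\gamma$. Since $p_{r+1}=Bp_1$, we get $\ell_\beta\leq d(p_1,Bp_1)\leq rq\ell_\gamma$.
\end{proof}

\subsection{Unfolding}

Let $G\subset\MCG$ be generated by the Dehn twists along $\Gamma$ and the mapping classes supported in $S'$. This group fixes $z$ and the homotopy class of $\gamma$. Let $\iota\in\{1,2,\ldots,\infty\}$ be its index in the stabilizer of that class. We use the convention $\infty\cdot0=0$.

\begin{Prop}\label{Prop:Unfold}
    There is a non-zero polynomial $w(y)$ with non-negative coefficients, of degree $6g-6+2n-2k-N$, such that for every Borel function $F\geq0$:
    \[
        \iota\,V_{g,n}(\Ln)\,\mathbb{E}[F^\gamma]=\int_\Omega F(\ell_\gamma(z))\,w(y)\dd z.
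    \]
\end{Prop}

\begin{proof}
    When $\psi$ runs over $G\backslash\MCG$, the class of $\psi^{-1}\gamma$ runs $\iota$ times over $\mathcal{O}_\gamma$. Hence $\sum_\psi F(\ell_\gamma(\psi X))=\iota F^\gamma(X)$, and the left-hand side is the integral of $F\circ\ell_\gamma$ over $\mathcal{T}/G$. Here and in the next paragraph, generic automorphisms, such as the involution of a one-holed torus, may contribute a positive constant factor. We absorb it in $w$.

    A point of $\mathcal{T}$ consists of $z$, of $N$ twists along $\Gamma$, and of a point of the Teichm\"uller space of $S'$ with boundary lengths prescribed by $y$ and $\Ln$. By Theorem \ref{Theo:Wolpert}, the measure splits accordingly. Dividing by $G$ reduces the twist along $\beta_i$ modulo $y_i$, and replaces the Teichm\"uller space of $S'$ by its moduli space. So the fiber of $\mathcal{T}/G\to\Omega$ above $z$ has volume $y_1\cdots y_NV_{S'}(y)$, where $V_{S'}$ is the product of the Weil-Petersson volumes of the components of $S'$.

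    Each of these components is bordered by some $\beta_i$. By Theorem \ref{Theo:Mirz}, $V_{S'}$ is thus a polynomial in $y$ with non-negative coefficients, whose degree is the dimension $6g-6+2n-2k-2N$ of the Teichm\"uller space of $S'$.
\end{proof}

\section{The length function in shear coordinates}\label{Sec:Length}

\subsection{Spiralling triangles}

In this paragraph $\gamma$ is not a power of a simple curve. We view $S(\gamma)$ as a hyperbolic surface with geodesic boundary and possibly cusps, and its universal cover as a convex subset of the upper half-plane.

Orient the curves $\alpha_j$ and the boundary geodesics of $S(\gamma)$. In each pair of pants, join the three boundary components pairwise by three disjoint simple geodesics which spiral around them in the direction of their orientation, or run out of the cusp. These geodesics cut the interior of the pair of pants into two ideal triangles \cite[\S3.9]{Thu80}. By \emph{triangles} and \emph{sides} we mean the lifts of these triangles and geodesics. Sides accumulate only on the lifts of the $\alpha_j$ and of the boundary.

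Send a vertex of a triangle to $\infty$. The triangles with this vertex take the form $(u,u+b,\infty)$, and we call $b>0$ the \emph{width}. Ratios of widths do not depend on the normalization. Those triangles which lie in the same lifted pair of pants form a \emph{row}, that is, a bi-infinite sequence of adjacent triangles. The deck transformation of the corresponding boundary component shifts the row by two places. If the vertex comes from a cusp or a boundary component of $S(\gamma)$, there is a single row. If it comes from $\alpha_j$, we place the lift of $\alpha_j$ on the imaginary axis. There are then two rows, one on each side of this axis, both invariant under $\zeta\mapsto e^{x_j}\zeta$.

\begin{Lem}\label{Lem:Width}
    There are twist parameters $t_j=\pm\tau_j+\varphi_j(x,y)$, with $\varphi_j$ continuous, such that the ratio of the widths of any two triangles at a common vertex is the exponential of an affine function of $(x,t,y)$.
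\end{Lem}

\begin{proof}
    Send an endpoint of a side to $\infty$, and define the \emph{shear} of this side as $\log(b_+/b_-)$, where $b_+$ and $b_-$ are the widths of the triangles on its right and on its left. The other endpoint gives the same value, as one sees by placing the side on the imaginary axis and applying $\zeta\mapsto-1/\zeta$.

    Consider a pair of pants with boundary lengths $l_1,l_2,l_3\geq0$, and let $\sigma_{12},\sigma_{13},\sigma_{23}$ be the shears of its three geodesics. Moving two places along a row of the $i$-th boundary component multiplies widths by $e^{\pm l_i}$. Hence:
    \[
        \sigma_{12}+\sigma_{13}=\pm l_1,\qquad\sigma_{12}+\sigma_{23}=\pm l_2,\qquad\sigma_{13}+\sigma_{23}=\pm l_3,
    \]
    with signs fixed by the orientations. As $\Ln$ is fixed, every shear is an affine function of $(x,y)$. This proves the claim for two triangles of the same row.

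    At one lift of $\alpha_j$, choose a triangle in each of the two rows, and let $t_j$ be the logarithm of the ratio of their widths. The claim follows for triangles in different rows. The shapes of the two adjacent pairs of pants depend only on $(x,y)$, and adding $s$ to $\tau_j$ dilates one row by $e^{\pm s}$ relative to the other. So $t_j$ has the stated form.
\end{proof}

The substitution $(x,\tau,y)\mapsto(x,t,y)$ preserves $\Omega$ and the measure $w(y)\dd z$. From now on we write $z=(x,t,y)$, and Proposition \ref{Prop:Unfold} remains valid.

\subsection{A positive formula for the trace}

We return to an arbitrary essential loop $\gamma$.

\begin{Prop}\label{Prop:Trace}
    There are affine functions $T_1,\ldots,T_p$ and integers $d_{ij}\geq0$ such that, on $\Omega$:
    \begin{equation}\label{Eq:Trace}
        2\cosh\Big(\frac{\ell_\gamma(z)}{2}\Big)=\sum_{i=1}^pe^{T_i(z)}\prod_{j=1}^k(1-e^{-x_j})^{-d_{ij}}.
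    \end{equation}
\end{Prop}

\begin{proof}
    If $\gamma$ is a power of a simple curve, then $\ell_\gamma$ is a multiple of $y_1$ and the claim is clear. Assume that it is not. Let $\mathcal{E}$ consist of $0$ and of all functions which have the form of the right-hand side of \eqref{Eq:Trace}. This set is stable under sums and products.

    Regard $\gamma$ as a deck transformation. Its oriented axis is transverse to the sides and to the lifts of the $\alpha_j$, and it meets finitely many of the latter in one period. Near each such crossing, it passes from one row to the other row of the same vertex. Away from these crossings it traverses finitely many triangles per period, and any two sides of a triangle share an endpoint. We can thus select sides $\eta_0,\eta_1,\ldots,\eta_r=\gamma\eta_0$, crossed in this order by the axis, such that $\eta_{i-1}$ and $\eta_i$ always share an endpoint. By Paragraph \ref{Subsec:WP}, the same selection works for all metrics.

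    Let $M_i\in\PSL_2(\R)$ send $(0,1,\infty)$ to the triangle which the axis enters through $\eta_i$, with $M_i(0)$ and $M_i(\infty)$ the endpoints of $\eta_i$ on the right and on the left of the axis. Then $M_r=\gamma M_0$, so:
    \[
        M_0^{-1}\gamma M_0=(M_0^{-1}M_1)(M_1^{-1}M_2)\cdots(M_{r-1}^{-1}M_r).
    \]
    It suffices to represent each factor by a matrix of determinant $1$ with entries in $\mathcal{E}$. Indeed, the trace of the product then lies in $\mathcal{E}$, and it equals $2\cosh(\ell_\gamma/2)$ because it is non-negative.

    Send the common endpoint of $\eta_{i-1}$ and $\eta_i$ to $\infty$, which does not change $M_{i-1}^{-1}M_i$. Let $u,u'$ be the abscissae of these two sides, and $b,b'$ the widths of the triangles entered through them. If $\infty$ is on the left of the axis, then $u<u'$, $M_{i-1}(\zeta)=u+b\zeta$ and $M_i(\zeta)=u'+b'\zeta$. If it is on the right, then $u>u'$, $M_{i-1}(\zeta)=u-b/\zeta$ and $M_i(\zeta)=u'-b'/\zeta$. Accordingly, $M_{i-1}^{-1}M_i$ equals:
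    \[
        \frac{1}{\sqrt{bb'}}\begin{pmatrix}b'&|u-u'|\\0&b\end{pmatrix}\qquad\text{or}\qquad\frac{1}{\sqrt{bb'}}\begin{pmatrix}b&0\\|u-u'|&b'\end{pmatrix}.
    \]
    By Lemma \ref{Lem:Width}, we have $b''/\sqrt{bb'}\in\mathcal{E}$ for the width $b''$ of any triangle with vertex $\infty$. This deals with the diagonal entries. If the two sides belong to the same row, then $|u-u'|$ is a finite sum of widths and we are done. Otherwise they are separated by a lift of some $\alpha_j$, placed on the imaginary axis, and $|u-u'|=|u|+|u'|$. Now $(1-e^{-x_j})|u|$ is the total width of the two triangles between $e^{-x_j}u$ and $u$, and likewise for $u'$. So $|u-u'|$ is a sum of four widths divided by $1-e^{-x_j}$, and again $|u-u'|/\sqrt{bb'}\in\mathcal{E}$.
\end{proof}

\subsection{Linear growth}

\begin{Lem}\label{Lem:Growth}
    There are constants $c,C>0$ such that the functions $T_i$ of \eqref{Eq:Trace} satisfy:
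    \begin{equation}\label{Eq:Growth}
        \max_iT_i(z)\geq c|z|-C\qquad\text{for all }z\in\Omega.
    \end{equation}
\end{Lem}

\begin{proof}
    Let $T_i^0$ be the linear part of $T_i$. By homogeneity and compactness, it is enough to show that $\max_iT_i^0(v)>0$ for every non-zero $v$ in the closed cone $\overline{\Omega}$. Suppose that this fails for $v$, and move along a half-line of $\Omega$ with direction $v$. No $T_i$ increases and no $x_j$ decreases, so $\ell_\gamma$ stays bounded by \eqref{Eq:Trace}. By Lemma \ref{Lem:Fill}, so does the length of each loop of $S(\gamma)$. In particular $x$ and $y$ are constant, and some twist $\tau_j$ varies at a constant non-zero speed.

    Take a simple closed curve $\beta\subset S(\gamma)$ which crosses $\alpha_j$ essentially and avoids the other pants curves. Its length does not depend on the other twists. Along the half-line it therefore takes, among other values, the initial lengths of infinitely many distinct Dehn twists of $\beta$ along $\alpha_j$. These are unbounded, since a hyperbolic surface has finitely many closed geodesics below any given length. This is a contradiction.
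\end{proof}

\section{Volumes of sublevel sets}\label{Sec:Vol}

This section involves no geometry. Put $\delta(s)=-\log(1-e^{-s})$, which is a positive convex function of $s>0$. We consider affine functions $T_1,\ldots,T_p$ satisfying \eqref{Eq:Growth}, numbers $d_{ij}\geq0$, and the function:
\begin{equation}\label{Eq:H}
    H(z)=\log\sum_{i=1}^p\exp\Big(T_i(z)+\sum_{j=1}^kd_{ij}\delta(x_j)\Big),\qquad z\in\Omega.
\end{equation}
Since $H\geq\max_iT_i$, this function is bounded below and its sublevel sets are bounded.

\begin{Def}
    A function $f$ is \emph{almost polynomial} if $f(a)=Q(a)+O(e^{-\lambda a})$ as $a\to+\infty$, for some $\lambda>0$ and some polynomial $Q$, called its \emph{polynomial part}.
\end{Def}

\begin{Theo}\label{Theo:Push}
    Let $w(y)$ be a non-zero polynomial with non-negative coefficients. The image of the measure $w(y)\dd z$ under $H$ has a locally integrable density, which is almost polynomial. Its polynomial part has degree $2k+N+\deg w-1$ and a positive leading coefficient.
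\end{Theo}

By linearity, we may assume in the rest of the section that $w$ is a monomial. We study the Riesz means:
\[
    R_m(a)=\int_{\{H\leq a\}}\big(1-e^{H(z)-a}\big)^mw(y)\dd z,\qquad m=0,1,2,\ldots
\]
The density we are looking for is the derivative of $R_0$.

\subsection{Averages of integrals over polytopes}

A \emph{polyhedron} is a set defined by finitely many affine inequalities, strict or not. A function is \emph{piecewise polynomial} if it is a finite sum of terms $P\one_K$, with $P$ a polynomial and $K$ a polyhedron. The first lemma is well known.

\begin{Lem}\label{Lem:Polytope}
    Let $P$ be a polynomial on $\R^q\times\R^r$, and let $K\subset\R^q\times\R^r$ be a polyhedron whose slices $K_\theta\subset\R^r$, $\theta\in\R^q$, are bounded. Then $\theta\mapsto\int_{K_\theta}P(\theta,\zeta)\dd\zeta$ is piecewise polynomial.
\end{Lem}

\begin{proof}
    We argue by induction on $r$, and may assume $K\neq\emptyset$. The inequalities which involve $\zeta_r$ bound it from below by affine functions $l_i$ of the other variables, and from above by affine functions $l_j'$. Both families are non-empty. The other inequalities, together with all the conditions $l_i<l_j'$, define a polyhedron with bounded slices, outside which the integral in $\zeta_r$ vanishes. Partition it into polyhedra according to the first indices which realize $\max_il_i$ and $\min_jl_j'$. On each piece the integral in $\zeta_r$ is a polynomial, and the induction hypothesis applies.
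\end{proof}

\begin{Lem}\label{Lem:Average}
    Let $\Phi$ be piecewise polynomial on $\R\times\R^q$, and let $\nu$ be a signed measure on $\R^q$ with $\int e^{\varepsilon|\theta|}\dd|\nu|(\theta)<\infty$ for some $\varepsilon>0$. Then $a\mapsto\int\Phi(a,\theta)\dd\nu(\theta)$ is almost polynomial.
\end{Lem}

\begin{proof}
    We may assume that $\Phi=P\one_K$. There is $C>0$ such that, when $a>C(1+|\theta|)$, each inequality of $K$ which involves $a$ is decided by the sign of the coefficient of $a$. In this range we thus have $\one_K(a,\theta)=\one_{K'}(\theta)$ for a fixed, possibly empty, polyhedron $K'$. The function $a\mapsto\int_{K'}P(a,\theta)\dd\nu(\theta)$ is a polynomial. For $a\geq0$, it differs from our integral by at most:
    \[
        \int_{\{C(1+|\theta|)\geq a\}}|P(a,\theta)|\dd|\nu|(\theta).
    \]
    On this domain $|P(a,\theta)|=O(e^{\varepsilon|\theta|/2})=O(e^{\varepsilon|\theta|}e^{-\varepsilon a/(2C)})$, which gives the result.
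\end{proof}

\subsection{The smoothed volume}

\begin{Prop}\label{Prop:Smooth}
    For $m=p+k+1$, the function $R_m$ is almost polynomial.
\end{Prop}

\begin{proof}
    Let $f(u)=\max(1-u_1-\cdots-u_p,0)^m$, a function of class $C^{p+k}$ on $\R^p$. Fix $a$, and for $s\in\R^k$ define $u(z,s)\in\R_{>0}^p$ by:
    \[
        u_i(z,s)=\exp\Big(T_i(z)+\sum_jd_{ij}s_j-a\Big).
    \]
    Writing $\delta(x)=(\delta(x_1),\ldots,\delta(x_k))$, we have $R_m(a)=\int_\Omega f(u(z,\delta(x)))w(y)\dd z$. We apply the fundamental theorem of calculus, first in the variables $s_j$ and then in the variables $u_i$.

    On functions of $u(z,s)$, the derivative $\partial/\partial s_j$ acts as the operator $E_j=\sum_id_{ij}u_i\partial_i$. For $J\subset\{1,\ldots,k\}$, put $f_J=(\prod_{j\in J}E_j)f$. Then:
    \begin{equation}\label{Eq:FTC1}
        f\big(u(z,\delta(x))\big)=\sum_J\int_{\prod_{j\in J}(0,\delta(x_j))}f_J\big(u(z,s_J)\big)\dd s_J,
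    \end{equation}
    where $s_J=(s_j)_{j\in J}$ is completed by zeros, and the term $J=\emptyset$ is $f(u(z,0))$.

    Each $f_J$ is of class $C^p$ and vanishes where $\sum_iu_i\geq1$. So $g_J=(-1)^p\partial_1\cdots\partial_pf_J$ is bounded on $(0,1)^p$, and for $u\in\R_{>0}^p$:
    \begin{equation}\label{Eq:FTC2}
        f_J(u)=\int_{(0,1)^p}\one_{\{u_i\leq v_i\text{ for all }i\}}\,g_J(v)\dd v.
    \end{equation}
    If we set $v_i=e^{-\xi_i}$, the conditions $u_i(z,s_J)\leq v_i$ become affine in all the variables:
    \begin{equation}\label{Eq:Polytope}
        T_i(z)+\sum_{j\in J}d_{ij}s_j+\xi_i\leq a\qquad(1\leq i\leq p).
    \end{equation}

    We regard $\theta=(\xi,x_J,s_J)$ as a parameter. Let $\Phi_J(a,\theta)$ be the integral of $w(y)$ in the remaining coordinates of $z$, over the set defined by $z\in\Omega$ and \eqref{Eq:Polytope}. This set is bounded by \eqref{Eq:Growth}, so $\Phi_J$ is piecewise polynomial by Lemma \ref{Lem:Polytope}. Inserting \eqref{Eq:FTC2} in \eqref{Eq:FTC1} and integrating over $\Omega$, we get:
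    \[
        R_m(a)=\sum_J\int\Phi_J(a,\theta)\dd\nu_J(\theta),
    \]
    where $\nu_J$ is the following signed measure on the positive orthant, which does not depend on $a$:
    \[
        \dd\nu_J=g_J(e^{-\xi_1},\ldots,e^{-\xi_p})\,e^{-\xi_1-\cdots-\xi_p}\dd\xi\;\prod_{j\in J}\one_{\{s_j<\delta(x_j)\}}\dd x_j\dd s_j.
    \]
    This measure has an exponential moment, because $g_J$ is bounded and:
    \[
        \int_0^\infty\int_0^{\delta(x)}e^{(x+s)/2}\dd s\dd x=2\int_0^\infty e^{x/2}\Big(\frac{1}{\sqrt{1-e^{-x}}}-1\Big)\dd x<\infty.
    \]
    This justifies the use of Fubini's theorem above, and Lemma \ref{Lem:Average} concludes the proof.
\end{proof}

\subsection{Removing the smoothing}

A function with values in $[0,\infty)$ is \emph{log-concave} if its logarithm, with values in $[-\infty,\infty)$, is concave.

\begin{Theo}[Pr\'ekopa, \cite{Pre73}]\label{Theo:Prekopa}
    If $\phi$ is log-concave on $\R^r\times\R$ and $\phi(\,\cdot\,,a)$ is integrable for every $a$, then $a\mapsto\int\phi(z,a)\dd z$ is log-concave.
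\end{Theo}

We combine it with the classical principle that the asymptotics of a concave function may be differentiated. Below, a prime denotes the right derivative.

\begin{Lem}\label{Lem:Diff}
    Let $R\colon\R\to[0,\infty)$ be log-concave, non-decreasing and not identically zero. If $R$ is almost polynomial with polynomial part $Q$, then $R'$ is almost polynomial with polynomial part $Q'$.
\end{Lem}

\begin{proof}
    For large $a$, both $R$ and $Q$ are bounded below by a positive constant. Hence $\log R=\log Q+O(e^{-\lambda a})$, and $(\log Q)''$ is bounded. Let $0<h\leq1$. By concavity, $(\log R)'(a)$ lies between the slopes of $\log R$ over $[a,a+h]$ and over $[a-h,a]$. Both slopes equal $(\log Q)'(a)+O(h+h^{-1}e^{-\lambda a})$. The choice $h=e^{-\lambda a/2}$ gives $R'/R=Q'/Q+O(e^{-\lambda a/2})$. Multiplying by $R$, we get $R'=Q'+O(e^{-\lambda a/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:Push}]
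    The function $e^{H(z)-a}$ is a sum of exponentials of convex functions of $(z,a)$, so it is convex. The set $\{(z,a)\in\Omega\times\R\,|\,H(z)\leq a\}$ is therefore convex. On this set, the integrand of $R_m$ is a product of powers of the non-negative concave functions $1-e^{H(z)-a}$ and $y_1,\ldots,y_N$. Extended by zero, it is log-concave. By Theorem \ref{Theo:Prekopa}, every $R_m$ with $m\geq0$ is log-concave. It is also non-decreasing and not identically zero.

    For $m\geq1$ the integrand is Lipschitz in $a$, and differentiating under the integral gives:
    \[
        R_{m-1}=R_m+\frac{1}{m}R_m'.
    \]
    Starting from Proposition \ref{Prop:Smooth} and applying Lemma \ref{Lem:Diff} repeatedly, we find that $R_{p+k},\ldots,R_1,R_0$ are almost polynomial. Let $Q$ be the polynomial part of $R_0$. One more application shows that $R_0'$ is almost polynomial, with polynomial part $Q'$.

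    Next, $R_0$ is the distribution function of the image measure. It vanishes below $a_0=\inf H$. It is positive and log-concave on $(a_0,\infty)$, hence locally Lipschitz there. There is no atom at $a_0$, since the level sets of the non-constant analytic function $H$ are negligible. So the image measure has the locally integrable density $R_0'$.

    Finally, there are $c,C>0$ such that for large $a$ the set $\{H\leq a\}$ contains the cube $[1,ca]^{2k+N}$, by \eqref{Eq:H}, and is contained in $\{|z|\leq Ca\}$, by \eqref{Eq:Growth}. Thus $R_0(a)$ lies between two positive multiples of $a^{2k+N+\deg w}$. It follows that $Q$ has degree $2k+N+\deg w\geq1$ and a positive leading coefficient.
\end{proof}

\section{Application to geometric random variables and geodesic counting}

\begin{proof}[Proof of Theorem \ref{Theo:Main}]
    Let $\rho(\ell)=\log(2\cosh(\ell/2))$, an increasing diffeomorphism from $(0,\infty)$ onto $(\log2,\infty)$. By Proposition \ref{Prop:Trace} and Lemma \ref{Lem:Growth}, the function $H=\rho\circ\ell_\gamma$ satisfies the assumptions of Section \ref{Sec:Vol}. In particular the sublevel sets of $\ell_\gamma$ in $\Omega$ are bounded. For $F=\one_{[0,a]}$ with $a$ large, the right-hand side in Proposition \ref{Prop:Unfold} is then finite and positive, which forces $\iota<\infty$.

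    Let $v$ be the density given by Theorem \ref{Theo:Push} for the polynomial $w$ of Proposition \ref{Prop:Unfold}. Its polynomial part $P$ has degree $2k+N+\deg w-1=6g-7+2n$. By Proposition \ref{Prop:Unfold} and the change of variable $a=\rho(\ell)$, formula \eqref{Eq:Density} holds with:
    \[
        V_{\mathcal{O}_\gamma}(\ell,\Ln)=\frac{1}{\iota}\,\rho'(\ell)\,v(\rho(\ell)),
    \]
    first for $F\geq0$, and then for all test functions by linearity. This function is non-negative and belongs to $L^1_{loc}(\R_{\geq0})$. It is determined almost everywhere by \eqref{Eq:Density}, so it depends only on the orbit of $\gamma$.

    Since $\rho(\ell)=\frac{\ell}{2}+O(e^{-\ell})$ and $\rho'(\ell)=\frac12+O(e^{-\ell})$, we obtain \eqref{Eq:Pointwise} with $P_\gamma^{\Ln}(\ell)=\frac{1}{2\iota}P(\frac{\ell}{2})$ and some $\lambda_\gamma\in(0,1)$. The integrand of \eqref{Eq:Weak} is thus locally integrable and is $O(e^{(1-\lambda_\gamma)\ell})$ at infinity, which proves \eqref{Eq:Weak}.
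\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Count}]
    The difference $r=V_{\mathcal{O}_\gamma}(\,\cdot\,,\Ln)-P_\gamma^{\Ln}$ is integrable on $\R_{\geq0}$. Taking $F=\one_{[0,a]}$ in \eqref{Eq:Density}, we get:
    \[
        V_{g,n}(\Ln)\,\mathbb{E}[N_\gamma(a)]=\int_0^aP_\gamma^{\Ln}(\ell)\dd\ell+\int_0^\infty r(\ell)\dd\ell-\int_a^\infty r(\ell)\dd\ell.
    \]
    The first two terms form a polynomial of degree $6g-6+2n$, and the last one is $O(e^{-\lambda_\gamma a})$ by \eqref{Eq:Pointwise}.
\end{proof}

\end{document}
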